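\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\BBB}{{\mathbb B}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\col}{{\mathsf c}}
\newcommand{\row}{{\mathsf r}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The ternary cyclotomic polynomial homotopically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musiker and Reiner expressed the coefficients of $\Phi_n$ as homology groups of
simplicial complexes, and asked whether these complexes have the obvious homotopy
types when $n$ has three prime factors. We show that for almost all such $n$ none
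of them does, and we find the order of magnitude of the number of exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $n=p_1\cdots p_d$ be squarefree, with cyclotomic polynomial
$\Phi_n(x)=\sum_j c_jx^j$. Write $K_p$ for the discrete set $\ZZ/p\ZZ$. Each residue
$j$ modulo $n$ names a facet $F_j=\{j\bmod p_1,\ldots,j\bmod p_d\}$ of the join
$K_{p_1}*\cdots*K_{p_d}$. Let $K_\varnothing$ be the subcomplex generated by the $F_j$
with $\phi(n)<j<n$, and put $K_{\{j\}}=K_\varnothing\cup F_j$ for $0\le j\le\phi(n)$.
The main theorem of Musiker and Reiner \cite[Theorem 1]{MR} gives
\begin{equation}\label{eqn:MR}
\tilde H_{d-2}(K_{\{j\}};\ZZ)\cong\ZZ/c_j\ZZ,
\end{equation}
and Meshulam \cite{Meshulam} extended it to any set of added facets. For $d\ne3$ it is
shown in \cite[\S7]{MR} that \eqref{eqn:MR} comes from homotopy equivalences
\begin{equation}\label{eqn:expected}
K_\varnothing\simeq\SSS^{d-2},\qquad
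K_{\{j\}}\simeq\SSS^{d-2}\cup_{c_j}\BBB^{d-1},
\end{equation}
where the ball is attached with degree $c_j$. Whether these hold for $d=3$ is posed
there as a question. In view of \eqref{eqn:MR}, the first equivalence implies the
second for every $j$.

Both answers are known to occur. Kosti\'c, Milo\v{s}evi\'c and Petrovi\'c \cite{KMP}
gave a counterexample, Kosti\'c \cite{Kostic} obtained affirmative cases by discrete
Morse theory, and the three authors return to the problem in \cite{KMP2}.

From now on $d=3$. By Landau's theorem \cite[Theorem 437]{HW}, the number of products
$n\le x$ of three distinct primes is asymptotic to $x(\log\log x)^2/(2\log x)$. Our
first result therefore says that \eqref{eqn:expected} almost always fails, for all $j$
at once.

\begin{theorem}\label{thm:count}
For all but $O(x\log\log x/\log x)$ of the products $n\le x$ of three distinct primes,
$K_\varnothing$ is aspherical, and the fundamental groups of $K_\varnothing$ and of
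every $K_{\{j\}}$ contain nonabelian free groups.

This bound is sharp: the number of $n\le x$ with $K_\varnothing\simeq\SSS^1$ has exact
order $x\log\log x/\log x$. So does the number for which at least one $K_{\{j\}}$
satisfies \eqref{eqn:expected}.
\end{theorem}

In particular the acyclic complexes $K_{\{0\}}$ and $K_{\{\phi(n)\}}$ almost always
have infinite fundamental group. The theorem rests on an explicit criterion.

\begin{theorem}\label{thm:criterion}
Let $n=pqr$ be a product of distinct primes with $5\le p<q$. Assume that
\begin{enumerate}
\item[(i)] $q\not\equiv\pm1\pmod p$;
\item[(ii)] $\lfloor r/q\rfloor\not\equiv0,-1\pmod p$;
\item[(iii)] the congruence $fr\equiv g\pmod q$ has no solution in integers $f\ge1$ and
$g$ with $\min(f,|g|)<4p$ and $\max(f,|g|)\le2\sqrt{pq}$.
\end{enumerate}
Then $K_\varnothing$ is aspherical, and $\pi_1(K_\varnothing)$ contains a nonabelian
free group. If $p\ge13$, then so does $\pi_1(K_{\{j\}})$ for every $j$.
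\end{theorem}

To describe affirmative cases we allow $p,q,r$ to be any pairwise coprime positive
integers. Let $X(p,q,r)$ consist of the $1$-skeleton of $K_p*K_q*K_r$ and the triangles
$F_j$ with
$$
0\le j<N:=pq+qr+rp-p-q-r.
$$
For primes one has $N=n-\phi(n)-1\ge\max(pq,qr,rp)$, so every edge lies in one of
these triangles, and translating $j$ identifies $X(p,q,r)$ with $K_\varnothing$.

\begin{theorem}\label{thm:reduction}
If $r'\equiv\pm r\pmod{pq}$, then $X(p,q,r)\simeq X(p,q,r')$. Moreover
$X(1,q,r)\simeq\SSS^1$.
\end{theorem}

This is a topological counterpart of the periodicity of ternary coefficients found by
Kaplan \cite{Kaplan}, and extended to coprime parameters by Bachman \cite{Bachman}.
As $X$ is symmetric in its arguments, the theorem can be iterated. To {\it reduce} a
triple, keep replacing its largest entry by its distance to the nearest multiple of the
product of the other two. The process stops at a triple containing $1$, or at one with
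$3\le p<q<r<pq/2$. In the first case \eqref{eqn:expected} holds. This covers every
even $n$, and every $n$ with $r\equiv\pm1,\pm2\pmod{pq}$.

One might expect \eqref{eqn:expected} to fail in the second case. The next result
disproves this.

\begin{theorem}\label{thm:BS}
Let $p\ge2$ and $q=p+1$. Let $r_p\in(0,p)$ and $r_q\in(0,q)$ be the inverses of $r$
modulo $p$ and $q$, and put $\alpha=r_q-r_p$. Then $X(p,q,r)$ is aspherical, with the
Baumslag--Solitar fundamental group
$$
\langle w,z : wz^{\alpha}w^{-1}=z^{\alpha-1}\rangle.
$$
In particular, $X(p,q,r)\simeq\SSS^1$ if and only if $\alpha\in\{0,1\}$.
\end{theorem}

\begin{example}\rm
For $n=5\cdot13\cdot127$ the reduction reads
$$
(5,13,127)\to(3,5,13)\to(2,3,5)\to(1,2,3),
$$
so $K_\varnothing\simeq\SSS^1$. For $n=3\cdot5\cdot11$ it stops at $(3,4,5)$, where
$\alpha=-1$, so $\pi_1(K_\varnothing)=\langle w,z:wzw^{-1}=z^2\rangle$. For
$n=5\cdot7\cdot31$ it stops at $(4,5,7)$, where $\alpha=0$, so
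$K_\varnothing\simeq\SSS^1$ although the entry $1$ is never reached.
\end{example}

We have not compared Theorems~\ref{thm:reduction} and~\ref{thm:BS} case by case with
\cite{Kostic,KMP,KMP2}, and we claim no priority for particular instances such as
$n=15r$ or $r\equiv\pm1,\pm2\pmod{pq}$. We know of no earlier result like
Theorem~\ref{thm:count} or~\ref{thm:criterion}. We do not obtain a complete list of the
$n$ satisfying \eqref{eqn:expected}.

Section~\ref{sec:model} replaces $X$ by a complex with $p$ vertices and proves
Theorem~\ref{thm:reduction}. Section~\ref{sec:BS} proves Theorem~\ref{thm:BS}.
Section~\ref{sec:polygon} assembles $\pi_1(X)$ from punctured copies of one closed
surface, and Section~\ref{sec:geodesics} studies the gluings with hyperbolic geometry.
Theorems~\ref{thm:count} and~\ref{thm:criterion} are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:middle} adds an obstruction that can be read
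from $\Phi_n$ itself.

\section{A model with $p$ vertices}\label{sec:model}

Fix pairwise coprime $p,q,r$ with $2\le p<q$. Let $B$ be the graph $K_p*K_q$, with
edges $e_j$, $j\in\ZZ/pq\ZZ$, directed from $j\bmod p$ to $j\bmod q$. Put
$$
I=\{0,\ldots,p-1\}\cup\{q,\ldots,q+p-1\}.
$$
The first assertion below is the graph form of the theorem of Fine and Wilf \cite{FW}.

\begin{proposition}\label{prop:tree}
For each integer $u$, the edges $e_{u+rt}$ with $0\le t\le p+q-2$ form a spanning tree
$T_u$ of $B$, and those with $t\in I$ form a cycle $\gamma_u$.
\end{proposition}
\begin{proof}
Since $t\mapsto u+rt$ induces an automorphism of $B$, assume $u=0$ and $r=1$. Addition
of $p$ modulo $p+q$ permutes $\{0,\ldots,p+q-1\}$ in a single cycle. Each step changes
$t$ by $p$ or by $-q$, and so joins two edges with a common vertex. Omitting $p+q-1$
leaves a path. Hence $T_0$ is connected, and it has $p+q$ vertices and $p+q-1$ edges.

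For $0\le t<p$ the path $e_te_{t+q}^{-1}$ leads from $t$ to $t+q$ in $K_p$. These
paths form one cycle because $q$ generates $\ZZ/p\ZZ$.
\end{proof}

Let $Y$ be obtained from $B$ by attaching a disc along $\gamma_u$ for each
$0\le u<pq-p-q$.

\begin{proposition}\label{prop:cone}
There is a homotopy equivalence $X(p,q,r)\simeq Y$ that is the identity on $B$.
\end{proposition}
\begin{proof}
The complex $X$ is the union of $B$ with cones over the links of the vertices
$v=0,\ldots,r-1$ of $K_r$. Since $N=r(p+q-1)+(pq-p-q)$, the link of $v$ is $T_v$
together with the edges $e_{u+r(p+q-1)}$, where $u\equiv v\pmod r$ and $0\le u<pq-p-q$.
Add these edges in increasing order of $u$. The edge belonging to $u$ lies on
$\gamma_u$, and the other edges of $\gamma_u$ are already present. Thus the link, with
discs attached along these $\gamma_u$, collapses to $T_v$ and is contractible.
Replacing each cone by this complex preserves the homotopy type relative to $B$.
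\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The complex $X(1,q,r)$ has all triangles but one. It is a cone with one further edge
attached, and so is a homotopy circle. We may therefore assume $2\le p<q$. The complex
$Y$ depends only on $r$ modulo $pq$. As $I=(p+q-1)-I$, replacing $r$ by $-r$ translates
all the cycles $\gamma_u$ by the same amount, and translation is an automorphism of $B$.
\end{proof}

We now eliminate the vertices of $K_q$. Let $Z$ have vertex set $\ZZ/p\ZZ$, and an edge
$y_j$ from $j$ to $j+qr$ for each $j\in\ZZ/pq\ZZ$. Any $p$ edges whose indices are
distinct modulo $p$ form a directed cycle. Attach $2$-cells along the following cycles:
\begin{enumerate}
\item[$\bullet$] the {\it columns} $\{y_j:j\equiv rk\bmod q\}$, indexed by
$k\in\ZZ/q\ZZ$;
\item[$\bullet$] the {\it rows} $\{y_u,y_{u+r},\ldots,y_{u+(p-1)r}\}$, for
$0\le u<pq-p-q$.
\end{enumerate}

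\begin{proposition}\label{prop:model}
One has $X(p,q,r)\simeq Z$. Adding one more triangle $F_j$ to $X$ amounts to attaching
a $2$-cell to $Z$ along a closed path $\omega'\omega''$, where $\omega'$ lies in one
column and $\omega''$ lies in a union of $p-1$ consecutive columns.
\end{proposition}
\begin{proof}
Send $y_j$ to $e_je_{j+qr}^{-1}$. This replaces each column by the star in $B$ of a
vertex of $K_q$, and both are contractible and contain all of $K_p$. It sends row $u$
to $\gamma_u$. Hence $Z\simeq Y$.

Let $v$ be the vertex of $F_j$ in $K_r$. The boundary of $F_j$ is homotopic in $X$ to
$e_j$ followed by the path back through $T_v$. The first two edges of this loop give
$\omega'$. The rest meets $K_q$ only in vertices that are not leaves of $T_v$, and
these are the $v+rt$ with $0\le t\le p-2$.
\end{proof}

Note that $\chi(X)=\chi(Z)=0$. We will use a standard test for asphericity.

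\begin{proposition}\label{prop:aspherical}
If $G=\pi_1(X)$ has a finite $2$-dimensional classifying space of Euler characteristic
$0$, then $X$ is aspherical.
\end{proposition}
\begin{proof}
Schanuel's lemma, applied to the chain complexes of the two universal covers, gives
$\pi_2(X)\oplus(\ZZ G)^k\cong(\ZZ G)^k$ for some $k$. By Kaplansky's theorem (see
\cite{Montgomery}) every surjective endomorphism of $(\ZZ G)^k$ is injective. So
$\pi_2(X)=0$.
\end{proof}

\section{Baumslag--Solitar groups}\label{sec:BS}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
By Theorem~\ref{thm:reduction} we may assume $r>pq$. Consider the fundamental groupoid
of $X$ based at $K_r$. For $\ell\in K_p\sqcup K_q$ and $v\in K_r$, let $\eta(\ell,v)$ be
the path $v\to\ell\to v+pq$. Use the triangles $F_0,\ldots,F_{pq-1}$ to eliminate the
edges of $B$, and compare $F_j$ with $F_{j+pq}$. This leaves the generators
$\eta(\ell,v)$ and the relations
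\begin{align}
&\eta(\ell,v)\,\eta(\ell,v+pq)\cdots\eta(\ell,v+(r-1)pq)=1,\label{eqn:around}\\
&\eta(j\bmod p,\,j)=\eta(j\bmod q,\,j)
\quad\text{for }0\le j<r(p+q-1)-(p+q).\label{eqn:identify}
\end{align}

If $0\le v<r-p-q$, then \eqref{eqn:identify} identifies the arrows $\eta(\ell,v)$ along
all edges of $T_v$, leaving one arrow, which we call ordinary. If $v=r-p-q+m$ with
$0\le m\le2p$, then the last edge of $T_v$ is missing. Since $q=p+1$, one of the two
remaining components is the single edge $e_{v+r(p-1)}$. This component gives an arrow
$w_m$, and the other gives an ordinary arrow. The arrows $w_m$ occurring in
\eqref{eqn:around} are thus indexed by a residue class in $\{0,\ldots,2p\}$, modulo $p$
if $\ell\in K_p$ and modulo $q$ if $\ell\in K_q$.

Contract all ordinary arrows except the one parallel to $w_p$, and call that one
$z^{-1}$. Let $s$ be an inverse of $pq$ modulo $r$, and put $\theta=s/r$ and
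$\tau(m)=\{(m-p)\theta\}$, with braces denoting fractional part. If \eqref{eqn:around}
is read starting from the position of $w_p$, the $w_m$ appear in increasing order of
$\tau(m)$. The classes $\{p\}$ and $\{0,p,2p\}$ give $w_p=1$ and $w_{2p}=w_0^{-1}$. The
other classes are the pairs of neighbors in the list
$$
0,\ q,\ 1,\ q+1,\ \ldots,\ p-1,\ 2p,
$$
and such a pair gives $w_mw_{m'}=z$ when $\tau(m)<\tau(m')$.

Solve these relations along the list. Write $[\,\cdot\,]$ for the truth value, $0$ or
$1$, of an inequality. If $w_m=z^\lambda w_0z^{-\lambda}$, then
\begin{align*}
w_{m+q}&=z^\mu w_0^{-1}z^{1-\mu},& \mu&=\lambda+[\tau(m+q)<\tau(m)],\\
w_{m+1}&=z^\nu w_0z^{-\nu},& \nu&=\mu-[\tau(m+q)<\tau(m+1)].
\end{align*}
The only relation left is $z^\alpha w_0^{-1}z^{1-\alpha}=w_0^{-1}$, where
$$
\alpha=\sum_{m=0}^{p-1}[\tau(m+q)<\tau(m)]-\sum_{m=1}^{p-1}[\tau(m+p)<\tau(m)].
$$
Because $[\tau(m+k)<\tau(m)]=\tau(m)+\{k\theta\}-\tau(m+k)$, this telescopes to
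$$
\alpha=p\{q\theta\}-(p-1)\{p\theta\}+\tau(0)-\tau(2p)=p\{q\theta\}-q\{p\theta\}+1.
$$
Now $r\{q\theta\}$ is the inverse of $p$ modulo $r$, so $p\{q\theta\}=p-r_p+1/r$.
Likewise $q\{p\theta\}=q-r_q+1/r$. Hence $\alpha=r_q-r_p$.

The group is $\ZZ$ if $\alpha\in\{0,1\}$. Otherwise it is a nonabelian HNN extension of
$\ZZ$, with aspherical presentation complex. Proposition~\ref{prop:aspherical} applies
in both cases.
\end{proof}

\begin{corollary}
Each group $\langle w,z:wz^kw^{-1}=z^{k+1}\rangle$ with $k\ge1$ is
$\pi_1(K_\varnothing)$ for infinitely many $n$. Infinitely many reduced triples with
all entries greater than $1$ arise from integers $n$ with $K_\varnothing\simeq\SSS^1$.
\end{corollary}
\begin{proof}
The triple $(3k+1,3k+2,3)$ has $\alpha=-k$. For $a\equiv1\pmod3$ and $a\ge4$, the
triple $(a,a+1,(a^2+a+1)/3)$ is reduced and has $\alpha=0$. By Dirichlet's theorem, each
entry in turn can be replaced by a large prime congruent to it modulo the product of the
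other two.
\end{proof}

\section{A polygon of free groupoids}\label{sec:polygon}

In this section and the next two, $5\le p<q$. All groupoids have object set $\ZZ/p\ZZ$,
and $\Pi$ denotes the fundamental groupoid based at this set. A groupoid is
{\it trivial} if it has only identity arrows. The {\it rank} of a free groupoid is the
number of arrows in a basis. An amalgam over a connected subgroupoid becomes an amalgam
of groups once a spanning tree is chosen in that subgroupoid, so the usual normal form
and conjugacy theorems \cite[\S IV.2]{LS} apply.

For $k\in\ZZ$ and $b\in\ZZ/p\ZZ$ put $y(k,b)=y_{rk+qb}$. This edge lies in column $k$.
Put
$$
b_k=-1-\lfloor rk/q\rfloor \bmod p,
$$
and call $k$ {\it exceptional} if the remainder of $rk$ modulo $q$ is at least $q-p$.
Exactly $p$ residues modulo $q$ are exceptional. The cycle
\begin{equation}\label{eqn:row}
\{y(k,b),\,y(k+1,b),\,\ldots,\,y(k+p-1,b)\}
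\end{equation}
is one of the rows defining $Z$ unless $rk+qb$ is congruent modulo $pq$ to one of
$-1,\ldots,-p-q$. This happens exactly when $b=b_k$, or when $k$ is exceptional and
$b=b_k-1$. We then say that $b$ is {\it absent} at $k$, and otherwise {\it present}.

Any $p$ consecutive columns can be drawn on the following surface $\FFF$. It has vertex
set $\ZZ/p\ZZ$, and an edge $\epsilon(k,b)$ from $rk+qb$ to $rk+qb+qr$ for each
$(k,b)\in(\ZZ/p\ZZ)^2$. Its $2$-cells are $2p$ polygons: the {\it column} $\col_k$
bounded by the edges $\epsilon(k,\cdot)$, and the {\it row} $\row_b$ bounded by the
edges $\epsilon(\cdot,b)$. Each edge lies in one row and one column. Passing a column
corner and then a row corner at a vertex leads from the outgoing edge $\epsilon(k,b)$
to the outgoing edge $\epsilon(k+q,b-r)$, so each vertex link is a cycle of length $2p$.
Thus $\FFF$ is a closed surface, oriented by giving rows and columns opposite signs.
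(It is the Fermat curve of degree $p$, but we will not need this.)

Let $S_k$ be $\FFF$ without the open cell $\col_{k-1}$. Let $U_k$ be $\FFF$ without the
open cells $\col_{k-1}$ and $\col_k$ and, for each $b$ absent at $k$, without the open
cells $\row_b$, $\epsilon(k-1,b)$ and $\epsilon(k,b)$. Then $U_k\subset S_k\cap S_{k+1}$.
Put
$$
C_k=\Pi(S_k),\qquad A_k=\Pi(U_k).
$$

\begin{proposition}\label{prop:polygon}
\begin{enumerate}
\item[(i)] The groupoid $C_k$ is free of rank $(p-1)^2$, and $A_k$ is connected. The
maps $C_k\leftarrow A_k\to C_{k+1}$ are isomorphisms if $k$ is not exceptional, and are
inclusions of free factors of corank one if it is.
\item[(ii)] The groupoid $\Pi(Z)$ is the colimit of the cyclic diagram
$$
C_0\leftarrow A_0\to C_1\leftarrow\cdots\leftarrow A_{q-1}\to C_q\cong C_0,
$$
where $C_k$ is identified with the groupoid of the columns $k,\ldots,k+p-2$ of $Z$.
\item[(iii)] If $k$ is exceptional, then $A_k\to\Pi(\FFF)$ is injective.
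\end{enumerate}
\end{proposition}
\begin{proof}
Collapse each row of $S_k$ through its free edge $\epsilon(k-1,b)$. What remains is the
union of the closed columns $k,\ldots,k+p-2$, which we identify with those of $Z$ by
$\epsilon(a,b)\mapsto y(a,b)$ for $k\le a\le k+p-2$. Omitting one edge from each column
gives a basis of $C_k$. In the same way $U_k$ collapses to the closed columns
$k+1,\ldots,k+p-2$ together with the edges $\epsilon(k,b)$ for $b$ present. There are
$p-1$ such edges, or $p-2$ if $k$ is exceptional. This proves (i) for $C_k$, and keeping
the edges $\epsilon(k-1,b)$ instead proves it for $C_{k+1}$.

In the colimit, the columns $k+1,\ldots,k+p-2$ of $A_k$ identify the copies of these
columns in $C_k$ and $C_{k+1}$. The arrow $\epsilon(k,b)$ equals $y(k,b)$ in $C_k$,
while in $C_{k+1}$ it is expressed through the other edges of $\row_b$. Equating the two
imposes the relation \eqref{eqn:row}. This gives the defining presentation of $\Pi(Z)$,
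and proves (ii).

For exceptional $k$, the cells $\col_{k-1},\row_{b_k},\col_k,\row_{b_k-1}$ carry a
simple closed curve whose complement deformation retracts to $U_k$. The curve does not
separate, so it is essential, and its complement is $\pi_1$-injective.
\end{proof}

\section{Geodesics}\label{sec:geodesics}

As $k$ increases, the puncture of $S_k$ travels through
$\col_{k-1},\row_{b_k},\col_k,\ldots$. The isomorphisms in
Proposition~\ref{prop:polygon}(i) are thus point-pushing maps in the sense of Birman
\cite{Birman}. We will show that the path of the puncture obstructs every arc.

Make each cell of $\FFF$ a regular hyperbolic $p$-gon with angles $\pi/p$. The universal
cover $\HH^2$ is then tiled by row tiles and column tiles. A {\it wall} is a geodesic
line containing a side of a tile. A {\it gallery} is a sequence of tiles in which
consecutive tiles share a side. It {\it turns a corner} in a tile if it enters and
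leaves by adjacent sides.

\begin{proposition}\label{prop:straight}
Suppose that a two-way infinite gallery never leaves a tile by the side through which it
entered, and never turns corners in two consecutive tiles. Then it is the sequence of
tiles crossed by a geodesic line that avoids all vertices.
\end{proposition}
\begin{proof}
The tiles are the chambers of a Coxeter group, in which the product of two generators
has order $p$ for adjacent sides and infinite order otherwise. By Tits's solution of the
word problem \cite[Theorem 3.3.1]{BB}, a word is reduced if it has no two equal
consecutive letters and no alternating subword of length $p$ in two adjacent generators.
The corresponding gallery then crosses no wall twice. This applies to each finite piece
of our gallery, even after one non-backtracking step is added at an end, since the
alternating subwords in question have length at most $3$. So the gallery crosses no wall
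twice, and after leaving a tile through one side, in either direction, it never crosses
the wall of another side of that tile.

Let $e$ be a side crossed by the gallery, and $w$ an endpoint of $e$. At most two
consecutive crossed sides contain $w$. By the previous paragraph, the whole gallery lies
in the sector with apex $w$ spanned by the two or three tiles along these sides. This
sector is convex, as its angle is at most $3\pi/p<\pi$. The intersection of the sectors
at the two ends of $e$ meets the wall of $e$ only in $e$.

For large $i$, the segment joining the centers of the tiles numbered $-i$ and $i$
crosses the wall of $e$ and lies in both sectors, so it meets $e$. A subsequence of these
segments converges to a geodesic line that meets every crossed side and lies in every
sector. It therefore avoids their apexes, and follows the gallery.
\end{proof}

\begin{proposition}\label{prop:filling}
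Let $\LLL$ be a family of geodesic lines that avoid all vertices. Assume that
\begin{enumerate}
\item[(a)] for each tile there is $\kappa\not\equiv0\pmod p$ such that any two of its
sides that are $\kappa$ steps apart are joined by a line of $\LLL$;
\item[(b)] no line of $\LLL$ joins adjacent sides of a row tile.
\end{enumerate}
Then every segment between two distinct vertices, and every geodesic line, crosses some
line of $\LLL$ transversally.
\end{proposition}
\begin{proof}
Take $1\le\kappa\le p/2$. By (a), any $\kappa$ consecutive vertices of the tile are
separated from the others by a line of $\LLL$. Since $\kappa\le p-2$, some line
separates a given vertex from a given closed side not containing it. If $\kappa\ge2$,
some line also separates any two given nonadjacent closed sides. The first fact deals
with every geodesic that starts at or passes through a vertex.

Suppose that a line $\ell$ avoids all vertices and crosses no member of $\LLL$. In a row
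tile $\kappa\ge2$, so $\ell$ passes through such a tile by adjacent sides $e_0,e_1$, with
common vertex $w$. Let $e_0,e_1,e_2,\ldots$ be the sides at $w$ in cyclic order. We claim
that, for all $i\ge1$, the line $\ell$ crosses $e_i$ and lies on the same side as $w$ of
every line of $\LLL$ that meets $e_i$. For $i=1$ this holds because, by (b), those lines
miss $e_0$.

Assume the claim for $i$, and consider the tile between $e_i$ and $e_{i+1}$. If
$\kappa=1$ there, a line joining $e_i$ to $e_{i+1}$ forces $\ell$ to leave by $e_{i+1}$.
If $\kappa\ge2$, then $\ell$ must leave by a side adjacent to $e_i$. A line joining $e_i$
to a nonadjacent side separates $w$ from the adjacent side other than $e_{i+1}$, so again
$\ell$ leaves by $e_{i+1}$. A line of $\LLL$ that meets $e_{i+1}$ either meets $e_i$, or
has all of $e_i$ on the side of $w$. In both cases $\ell$ is on the side of $w$. This
proves the claim. But a geodesic that avoids $w$ cannot cross all $2p$ sides at $w$.
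\end{proof}

Now assume hypotheses (i)--(iii) of Theorem~\ref{thm:criterion}, and let $a<a'$ be
consecutive exceptional integers. Consider the sequence of cells
\begin{equation}\label{eqn:gallery}
\begin{gathered}
\cdots(\col_a,\row_{b_a-1},\col_{a-1},\row_{b_a}),\quad
\col_a,\row_{b_{a+1}},\col_{a+1},\ldots,\row_{b_{a'-1}},\col_{a'-1},\\
(\row_{b_{a'}},\col_{a'},\row_{b_{a'}-1},\col_{a'-1})\cdots,
\end{gathered}
\end{equation}
in which the first bracket repeats forever to the left and the second to the right. A row
and a column share exactly one edge, so this sequence lifts to galleries in $\HH^2$.

\begin{proposition}\label{prop:dense}
The lifts of \eqref{eqn:gallery} are the galleries of a family $\LLL$ of geodesic lines
satisfying the hypotheses of Proposition~\ref{prop:filling}.
\end{proposition}
\begin{proof}
In a row, \eqref{eqn:gallery} joins two edges whose initial vertices differ by $\pm r$.
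Adjacent edges have initial vertices differing by $\pm qr$, so by (i) no corner is turned
in a row. In a column it joins distinct edges, because $b_k-b_{k+1}$ is
$\lfloor r/q\rfloor$ or $\lfloor r/q\rfloor+1$, and neither vanishes modulo $p$ by (ii).
Thus Proposition~\ref{prop:straight} provides $\LLL$, and (b) holds.

Since $r(a'-a)$ is congruent modulo $q$ to an integer of absolute value less than $p$,
(iii) gives $a'-a>2\sqrt{pq}$. Put $M=\lceil\sqrt{q/p}\,\rceil$, so that $pM<a'-a$. By
Dirichlet's approximation theorem there are coprime integers $e,f$ with $1\le f\le M$ and
$|fr-eq|<q/M\le\sqrt{pq}$. By (iii), $f\ge4p$. The points $ir/q$ with $0\le i<f$ are
obtained from the $f$ multiples of $1/f$ in $\RR/\ZZ$ by moving each less than $1/f$ in
one direction. Hence they meet every half-open arc of length $1/(2p)$.

Taking $k=k_0+pi$ with $a\le k_0<a+p$, we conclude the following. As $k$ runs over any one
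residue class modulo $p$ within $[a,a')$, the numbers $rk/q$ meet every half-open arc of
length $1/2$ in $\RR/p\ZZ$. Now $b_k-b_{k+1}$ has a constant value $u$ when the
fractional part of $rk/q$ lies in a suitable half of $[0,1)$: the lower half if
$\{r/q\}\le1/2$, and the upper half otherwise. So for every $(k,b)\in(\ZZ/p\ZZ)^2$ the
sequence \eqref{eqn:gallery} contains $\col_{k-1},\row_b,\col_k,\row_{b-u}$. This gives
(a) for rows and for columns.
\end{proof}

By Proposition~\ref{prop:polygon}(i) we may identify $C_{a+1},\ldots,C_{a'}$ with a
single groupoid $D$, which contains $A_a$ and $A_{a'}$. These identifications commute
with the maps to $\Pi(\FFF)$.

\begin{proposition}\label{prop:blocking}
The intersection $A_a\cap A_{a'}$ is trivial, and no nontrivial loop of $A_a$ is
conjugate in $D$ to a loop of $A_{a'}$.
\end{proposition}
\begin{proof}
Let $\Lambda\in\LLL$. For $a<k\le a'$, cut $\Lambda$ at a point inside the tile that
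corresponds to the term $\col_{k-1}$ of the middle part of \eqref{eqn:gallery}. This
gives a past ray $\Lambda_k^-$ and a future ray $\Lambda_k^+$.

Represent $g\in D$ by an edge path in $S_k$, and lift it to $\HH^2$ from a chosen
vertex. The cut point lies outside the preimage of $S_k$, so the algebraic intersection
numbers of the lift with $\Lambda_k^\pm$ do not depend on the representative. They do not
depend on $k$ either. Indeed, for $a<k<a'$ we can represent $g$ in $U_k$, whose preimage
misses the part of $\Lambda$ between the cut points for $k$ and $k+1$. Denote these
numbers by $g\cdot\Lambda^\pm$. Their sum is $\pm1$ if $\Lambda$ separates the endpoints
of the lift.

The ray $\Lambda_{a+1}^-$ misses the preimage of $U_a$, and $\Lambda_{a'}^+$ misses that
of $U_{a'}$. Hence, for all lifts,
\begin{equation}\label{eqn:vanish}
g\in A_a\ \Longrightarrow\ g\cdot\Lambda^-=0,\qquad\quad
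g\in A_{a'}\ \Longrightarrow\ g\cdot\Lambda^+=0.
\end{equation}

Suppose $g\in A_a\cap A_{a'}$ is not an identity. By Proposition~\ref{prop:polygon}(iii)
its lifts have distinct endpoints. By Propositions~\ref{prop:filling}
and~\ref{prop:dense}, some $\Lambda$ separates the endpoints of a lift. This contradicts
\eqref{eqn:vanish}.

Suppose next that $g\in A_a$ is a nontrivial loop and $hgh^{-1}\in A_{a'}$. Again by
Proposition~\ref{prop:polygon}(iii), $g$ defines a nontrivial deck transformation.
Choose $\Lambda$ crossing its axis transversally, and let $v_i$, $i\in\ZZ$, be the
endpoints of successive lifts of $g$ along this axis. For large $i$, the vertices $v_{-i}$
and $v_i$ lie on opposite sides of $\Lambda$, and so far from it that the lifts of a
fixed representative of $h$ ending at them miss $\Lambda$. For the lift of $g^{2i}$ from
$v_{-i}$ to $v_i$, \eqref{eqn:vanish} then gives
$$
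g^{2i}\cdot\Lambda^-=0,\qquad
g^{2i}\cdot\Lambda^+=(hg^{2i}h^{-1})\cdot\Lambda^+=0,
$$
which is again a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:count} and~\ref{thm:criterion}}\label{sec:proofs}

Proposition~\ref{prop:blocking} makes $\Pi(Z)$ resemble a nonpositively curved polygon of
groups in the sense of Gersten and Stallings \cite{Stallings}. We will need only the
following consequence of the normal form theorem.
\begin{enumerate}
\item[$(*)$] If $R$ is connected, and $E\subset P$ and $E'\subset Q$ both meet $R$
trivially, then the free product $E*E'$ embeds in $P*_RQ$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Contract the isomorphisms in the diagram of Proposition~\ref{prop:polygon}(ii). This
leaves free groupoids $D_i$ of rank $m=(p-1)^2$, indexed by $i\in\ZZ/p\ZZ$, where $D_i$
and $D_{i+1}$ share a connected free factor $E_i$ of rank $m-1$.
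Proposition~\ref{prop:blocking} applies to each pair $E_{i-1},E_i\subset D_i$. For
$i\le i'<i+p$ put
$$
H[i,i']=D_i*_{E_i}D_{i+1}*_{E_{i+1}}\cdots*_{E_{i'-1}}D_{i'}.
$$
This groupoid is free of rank $m+i'-i$, and each of $E_{i-1}$ and $E_{i'}$ is a free
factor of it.

If $i<i'$, then $E_{i-1}*E_{i'}$ embeds in $H[i,i']$. This follows from $(*)$ with $P=D_i$
and $R=E_i$, because $E_{i'}\cap E_i$ is contained in $E_{i'}\cap E_{i'-1}$. Cutting the
cyclic diagram at $E_0$ and $E_2$ therefore gives an amalgam with injective maps,
$$
\Pi(Z)=H[1,2]*_{E_0*E_2}H[3,p].
$$
So every $D_i$ embeds in $\Pi(Z)$, and $\pi_1(K_\varnothing)$ contains a free group of
rank $m-p+1=(p-1)(p-2)$. As an amalgam of free groups, $\pi_1(K_\varnothing)$ has a finite
$2$-dimensional classifying space, of Euler characteristic
$$
(p-m-1)+(3-m)-(p-2m+2)=0.
$$
By Proposition~\ref{prop:aspherical}, $K_\varnothing$ is aspherical.

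Now let $p\ge13$. By Proposition~\ref{prop:model}, passing to $K_{\{j\}}$ kills a loop
$\omega=\omega'\omega''$, each of whose two factors lies in some $D_i$. Going the shorter
way around the diagram, we have $\omega\in H[i,i']$ with $0\le i'-i\le(p-1)/2$. We may
assume that $\omega$ is nontrivial there. Put $H=H[i-1,i'+1]$, and let $\bar H$ be its
quotient by $\omega$.

Suppose that $\omega$ is conjugate in $H$ to a loop of $E_{i-2}$. In the amalgam
$H=D_{i-1}*_{E_{i-1}}H[i,i'+1]$ this loop lies in the first factor and $\omega$ lies in
the second. So the loop is conjugate in $D_{i-1}$ into $E_{i-1}$, contrary to
Proposition~\ref{prop:blocking}. In the same way $\omega$ is not conjugate into
$E_{i'+1}$. Magnus's Freiheitssatz \cite[\S IV.5]{LS} says that a free factor of a free
group embeds in the quotient by one relator that is not conjugate into that factor.
Hence $E_{i-2}$ and $E_{i'+1}$ embed in $\bar H$.

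The quotient of $H[i-2,i'+2]$ by $\omega$ is therefore the amalgam
$$
J=\bigl(D_{i-2}*_{E_{i-2}}\bar H\bigr)*_{\bar H}\bigl(\bar H*_{E_{i'+1}}D_{i'+2}\bigr).
$$
Here $E_{i-3}\cap\bar H=E_{i-3}\cap E_{i-2}$ and
$E_{i'+2}\cap\bar H=E_{i'+2}\cap E_{i'+1}$ are trivial. By $(*)$, the product
$E_{i-3}*E_{i'+2}$ embeds in $J$. It also embeds in the complementary chain
$H[i'+3,i-3+p]$, which has $p-(i'-i)-5\ge2$ factors. Thus $\Pi(K_{\{j\}})$ is an amalgam of
$J$ with this chain, and contains one of the $D_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $L=\log\log x$. We count the $n=pqr\le x$ with $p<q<r$ for which $p<13$ or some
hypothesis of Theorem~\ref{thm:criterion} fails. We use Mertens's estimate for sums of
reciprocals of primes, and the Brun--Titchmarsh inequality \cite{MV}: for $y>k$, a reduced
class modulo $k$ contains at most $2y/(\phi(k)\log(y/k))$ primes up to $y$.

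If $q>x^{1/8}$, then $x/pq>x^{1/8}$, so there are $O(x/(pq\log x))$ choices of $r$. The sum
of $1/q$ over $x^{1/8}<q\le x$ is bounded. These $n$ therefore contribute $O(xL/\log x)$.

Let $q\le x^{1/8}$. Our conditions depend only on $r$ modulo $pq$. If a proportion
$\delta(p,q)$ of all residues is excluded, then the Brun--Titchmarsh inequality bounds the
number of excluded $r\le x/pq$ by $O(\delta(p,q)\,x/(pq\log x))$. So it suffices to prove
$$
\sum_{p<q\le x}\frac{\delta(p,q)}{pq}=O(L).
$$
We use the bound $\delta\le1$ in three cases. The pairs with $p<13$ contribute $O(L)$. So
do those with $q\le p^4$, since the sum of $1/q$ over $p<q\le p^4$ is bounded. For the
pairs with $q>p^4$ and $q\equiv\pm1\pmod p$, the Brun--Titchmarsh inequality and partial
summation give $\sum_q1/q=O(L/p)$, so they too contribute $O(L)$.

For the remaining pairs, (i) holds and (ii) excludes a proportion $2/p$. Condition (iii)
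involves $O(p^{3/2}q^{1/2})$ pairs $(f,g)$, each with $f<q$, and each excludes one residue
modulo $q$. As $q>p^4$, we get $\delta(p,q)=O(p^{-1/2})$. The contribution is
$O(L\sum_pp^{-3/2})=O(L)$. This proves the first assertion.

The spaces in \eqref{eqn:expected} have cyclic fundamental groups, so the upper bounds in
the second assertion follow. For the lower bounds, every $n=2qr$ satisfies
\eqref{eqn:expected} by Theorem~\ref{thm:reduction}. By Landau's theorem the number of
these up to $x$ is asymptotic to $xL/(2\log x)$.
\end{proof}

\section{Symmetry and the middle coefficient}\label{sec:middle}

Theorem~\ref{thm:criterion} needs $q$ to be large compared with $p$. We close with an
obstruction that has no such restriction. It uses the reflection of
\cite[\S8]{MR} that accounts for the symmetry $c_j=c_{\phi(n)-j}$, and is analogous to
Murasugi's condition on periodic knots \cite{Murasugi}.

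\begin{proposition}
If $n=pqr$ is odd and $K_\varnothing\simeq\SSS^1$, then $c_{\phi(n)/2}=\pm1$.
\end{proposition}
\begin{proof}
The map $j\mapsto\phi(n)-j$ induces an involution of $K_\varnothing$. It preserves each of
$K_p,K_q,K_r$ and fixes one vertex in each. So its fixed set is the boundary circle of the
missing triangle $F_{\phi(n)/2}$. By \eqref{eqn:MR}, this circle represents
$\pm c_{\phi(n)/2}$ in $\pi_1(K_\varnothing)=\ZZ$.

Lift the involution to the contractible universal cover so that it has a fixed point. Its
fixed set is a union of components of the preimage of the circle, and is acyclic modulo
$2$ by Smith theory \cite[\S VII.10]{Brown}. If $c_{\phi(n)/2}=0$, these components are
circles, which is impossible. So the involution fixes a nonzero element of $\ZZ$, and its
lift commutes with all deck transformations. The fixed set is then the whole preimage,
which has $|c_{\phi(n)/2}|$ components and must be connected.
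\end{proof}

For example, $\Phi_{385}$ has middle coefficient $-3$, so $K_\varnothing\not\simeq\SSS^1$
for $n=5\cdot7\cdot11$.

The lower bound in Theorem~\ref{thm:count} comes from even $n$, and our methods leave the
following open.

\begin{question}\rm
Is the number of odd $n=pqr\le x$ with $K_\varnothing\simeq\SSS^1$ of smaller order than
$x\log\log x/\log x$? For fixed $p\ge3$, are there only finitely many triples with
$p<q<r<pq/2$ and $X(p,q,r)\simeq\SSS^1$?
\end{question}

\end{document}
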